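\documentclass[11pt]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem{Theorem}{Theorem}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\F}{\mathcal F}
\newcommand{\B}{\mathcal B}
\newcommand{\I}{\mathcal I}
\newcommand{\Pb}{\bar P}
\newcommand{\sR}{\mathsf R}
\newcommand{\sE}{\mathsf E}
\newcommand{\sv}{\mathsf v}
\newcommand{\sn}{\mathsf n}
\newcommand{\Wr}{\mathrm{Wr}}
\newcommand{\Sol}{\mathsf{Sol}}
\newcommand{\ir}{\mathrm i}

\title{\bf Crossing symmetry in critical loop models:\\ completeness of the connectivity diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
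The fusion of standard modules over the periodic Temperley--Lieb algebra is described by connectivity diagrams on a disc with two holes. Gluing two such discs gives diagrams on a sphere with four marked points. Their classes, called combinatorial maps, have been conjectured to label all the solutions of the conformal bootstrap equations of critical loop models.

We prove the completeness part of this conjecture for four fields with arbitrary numbers $2r_i$ of legs, in the dilute regime at irrational coupling. The space of solutions with a non-diagonal spectrum and one degenerate field has dimension at most $\lfloor\sum_ir_i^2-\frac12\rfloor$, the number of connected maps. We also derive the conjectured double Gamma form of the structure constants from the bootstrap equations. The proof makes the diagrams act on correlation functions as differential operators of infinite order, and pairs the result with a Liouville correlation function of central charge $26-c$.
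\end{abstract}

\tableofcontents

\section{Introduction}

In a two-dimensional loop model, a bulk operator that creates $2r$ curves is labelled by a standard module $\mathsf W_{r,x}$ over the periodic Temperley--Lieb algebra \cite{GL98}. Building on \cite{IMD22,IMD24}, Ikhlef and Morin-Duchesne \cite{IMD25} defined a fusion product for such modules from connectivity diagrams on a disc with two holes, as a lattice version of the operator product expansion. This raises a basic question: do the diagrams account for \emph{all} the correlation functions of the conformal field theory? These functions are characterised by the bootstrap equations, namely crossing symmetry and the constraints due to one degenerate field \cite{EI15,MR18}. The equations have infinitely many unknowns and make no reference to loops.

From numerical solutions, Grans-Samuelsson, Jacobsen, Nivesvivat, Ribault and Saleur \cite{GJNRS} conjectured that the space of solutions has a basis labelled by combinatorial maps. For four fields with $2r_1,\dots,2r_4$ legs and a non-diagonal spectrum, the conjectured dimension is $\lfloor\sum_ir_i^2-\frac12\rfloor$. The conjecture has two parts: each map yields a solution, and there are no other solutions. Recent progress concerns the first part. The structure constants were conjectured to be products of double Gamma functions and rational functions of the loop weights \cite{NRJ}. The three-point constants were studied in \cite{JNRR,Ang26}, and the rational factors were expressed in terms of periodic Temperley--Lieb projectors in \cite{RJS,Cai26}. Four-point functions of conformal loop ensembles are treated by probabilistic methods in \cite{Cai26,CLE}. For the second part, the only evidence that we know of is numerical, even for the statement that the dimension is finite. The present work addresses this second part.

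We write the loop weight as $\beta=-2\cos\pi b^2$ and assume that $b>1$ and $b^2\notin\Q$. This includes the dilute O$(n)$ model at irrational coupling. Our results are the following.
\begin{enumerate}
\item[1)] Each connectivity diagram $\mu$ acts on correlation functions through a differential operator $A_\mu$ of infinite order. It removes the legs of the four fields and respects the degenerate field.
\item[2)] For fields without legs, the integral over the position of the degenerate field, against a Liouville correlation function, is independent of the cross-ratio. In each channel, it equals a finite sum of structure constants.
\item[3)] Combining 1) and 2) assigns to each solution one number per connected map. These numbers determine the solution, so the conjectured dimension is an upper bound (Theorem~\ref{thm:main}).
\item[4)] The structure constants of any solution are the conjectured double Gamma expressions, times factors that solve an explicit triangular system with trigonometric coefficients (Theorem~\ref{thm:constants}).
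\end{enumerate}
The degenerate field is imposed through a five-point function, which is the origin of the usual shift equations, and we use these shifts to choose the external indices in a convenient range. The precise problem is stated in Section~\ref{sec:bootstrap}. We do not prove that each map yields a solution, so the bound in 3) is not shown here to be attained.

Several ingredients have a history. The operators $A_\mu$ are a rigorous form of the Verlinde operators of \cite{V88,AGGTV,DGOT,G14}. Operators of infinite order were used to characterise theta functions in \cite{SKK}. The triangularity of curve operators in a pants decomposition is familiar from skein theory \cite{CM12}. The structure constants at central charges $c$ and $26-c$ are known to be essentially inverse to each other \cite{Z05}, and this duality was applied to loop models in a different way in \cite{CJSW}. We have not found the conservation law 2) in the literature.

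The paper is organised as follows. Section~\ref{sec:def} defines the diagrams and the bootstrap equations, and states the two theorems. Section~\ref{sec:action} constructs the operators $A_\mu$, and Section~\ref{sec:conserved} the conserved quantity. The theorems are proven in Section~\ref{sec:proofs}, and open problems are listed in Section~\ref{sec:conclusion}. The convergence estimates and the asymptotics of the Liouville function are deferred to Appendices~\ref{app:conv} and~\ref{app:GMC}.

\section{Connectivity diagrams and bootstrap equations}\label{sec:def}

\subsection{Diagrams with four marked points}

\paragraph{Diagrams and maps.}
Fix four marked points $z_1,\dots,z_4$ on the sphere, and $r_1,\dots,r_4\in\frac12\Z_{\ge0}$ with integer sum. A \emph{channel curve} is a simple closed curve with two marked points on each side. A \emph{diagram} is an isotopy class of finitely many non-intersecting arcs and channel curves, with $2r_i$ ends of arcs at $z_i$. An arc from a marked point to itself must have a marked point on each side. The excluded curves are those that the rules of the standard modules replace by numbers.

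A diagram is \emph{split} if it is disjoint from some channel curve, and \emph{connected} otherwise. We set $(z_1,z_2,z_3,z_4)=(0,z,1,\infty)$. Moving $z$ along a loop in $\C\setminus\{0,1\}$ gives the action of the pure mapping class group on diagrams. Let $\mathcal M$ be the set of orbits of connected diagrams. These are the weakly connected maps of \cite{GJNRS}. The set is empty if all $r_i$ vanish, and otherwise \cite{BGM,GJNRS}
\begin{equation}
|\mathcal M|=\Big\lfloor\sum_{i=1}^4r_i^2-\frac12\Big\rfloor\,.
\end{equation}

\paragraph{Gluing two discs.}
A circle $|z|<|y|<1$ cuts the sphere into two discs with two marked points each. For $r>0$ with $r+r_1+r_2\in\Z$, each disc carries a diagram with $2r$ ends on the circle and no trivial component, which is unique up to a rotation of the circle. These are the diagrams $\mu_{r,r_1,r_2}$ and $\mu_{r,r_3,r_4}$ of \cite[Appendix A.2]{IMD25}. Gluing them through a power of the translation generator $\Omega$ gives the diagrams
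\begin{equation}\label{eq:glued}
\mu_{r,n}=\mu_{r,r_3,r_4}^\dag\,\Omega^n\,\mu_{r,r_1,r_2}\,,\qquad n\in\Z\,.
\end{equation}

\subsection{Conformal blocks}

Throughout, $b>1$ and $b^2\notin\Q$. We write
\begin{equation}
c=1-6(b-b^{-1})^2,\qquad Q=b+b^{-1},\qquad\delta=\frac1{2b}\,,\qquad\Delta(P)=P^2+1-\frac{Q^2}4\,.
\end{equation}
The field $(r,s)$ has $2r$ legs, spin $rs$, and left and right momenta
\begin{equation}
P=\delta(s+b^2r)\,,\qquad\Pb=\delta(s-b^2r)=P-br\,.
\end{equation}
It is \emph{diagonal} if $r=0$. The four-point Virasoro block in the channel $(12)$ is the formal series
\begin{equation}
\F_P(z)=z^{h+P^2}\big(1+O(z)\big)\,,\qquad h=\tfrac14Q^2-1-P_1^2-P_2^2\,.
\end{equation}
Its coefficients are polynomial in the external momenta $P_i$ and rational in $P$, with at most simple poles at $P=\pm\frac12(mb-n/b)$, $m,n\ge1$. A bar denotes the same objects for the right momenta.

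\paragraph{Degenerate blocks.}
For $\eta\in\{b,b^{-1}\}$, a degenerate field of dimension $\Delta_0=\frac34\eta^2-\frac12$ at the point $y$ leads to the BPZ equation
\begin{equation}\label{eq:BPZ}
\frac1{\eta^2}\partial_y^2\psi+\Big(\frac1y+\frac1{y-1}\Big)\partial_y\psi
=\Big[\varpi\,\partial_z+\sum_{i=1}^3\frac{\Delta_i}{(y-z_i)^2}+\frac{\Delta_4-\Delta_0-\Delta_1-\Delta_2-\Delta_3}{y(y-1)}\Big]\psi\,,
\end{equation}
where $\Delta_i=\Delta(P_i)$ and $\varpi=\frac{z(z-1)}{y(y-1)(y-z)}$. It is covariant under the M\"obius maps that permute the roles of the marked points. For small $z$, the sphere consists of an \emph{outer disc} containing $z_3,z_4$, an \emph{inner disc} containing $z_1,z_2$, and the \emph{neck} $|z|\ll|y|\ll1$. We use three standard consequences of the Virasoro Ward identities \cite{BPZ,ILT}. They are statements about formal series.
\begin{enumerate}
\item[(F1)] For $\sigma=\pm$, the five-point block $\B_P^\sigma=z^{h+P^2}y^{(1-\eta^2)/2+\sigma\eta P}(1+\cdots)$, where the dots are a power series in $y$ and $z/y$, solves \eqref{eq:BPZ}. Its two intermediate momenta are $P$, next to $z_1,z_2$, and $P+\sigma\eta/2$. Its coefficients are rational in $P$, with poles of order at most two.
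\item[(F2)] At leading order in $z$, equation \eqref{eq:BPZ} is a hypergeometric equation in $y$ with momenta $P,P_3,P_4$. A series $\mathcal D_P$ in $z$, whose coefficients are differential operators in $y$ that are rational in $y$ and $P$, maps its solutions to solutions of \eqref{eq:BPZ}. The Frobenius solutions at $y=0$ are mapped to $\B_P^\pm$. Those at $z_l$, for $l=3,4$, are mapped to the solutions whose leading coefficient at $z_l$ is $\F_P$, with $P_l$ replaced by $P_l\pm\eta/2$.
\item[(F3)] The map $y\mapsto z/y$ exchanges the two discs and the two intermediate momenta of $\B_P^\sigma$.
\end{enumerate}

Each disc has three \emph{boundaries}, namely two marked points and the neck. For $z>0$ they are joined pairwise by real intervals, which we call \emph{seams}. Put the hypergeometric equation in Schr\"odinger form, and let $\varphi_l^\epsilon$ be the solution that behaves as $x^{1/2+\nu}/\Gamma(1+2\nu)$ at the boundary $l$, where $\nu=\epsilon\eta P_l$ and $x$ is the local coordinate. Gauss' connection formula gives the Wronskian along a seam,
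\begin{equation}\label{eq:Gauss}
\Wr(\varphi_l^\epsilon,\varphi_m^{\epsilon'})=\pm\prod_\pm\Gamma\big(\tfrac12+\eta(\epsilon P_l+\epsilon'P_m\pm P_n)\big)^{-1},
\end{equation}
where $n$ is the third boundary. The coefficient of $x^{1/2-\nu}$ in a solution $\varphi$ is $\pm\Gamma(2\nu)\Wr(\varphi,\varphi_l^\epsilon)$.

\subsection{Bootstrap equations and main results}\label{sec:bootstrap}

\paragraph{External fields.}
We fix four fields $(r_i,s_i)$ with $s_i\in\R$, and assume that they are \emph{reduced}:
\begin{equation}\label{eq:reduced}
0<|\Pb_i|\le|\Pb_4|\,,\qquad|\Pb_i|+|\Pb_j|<\tfrac b2\quad(i\ne j)\,.
\end{equation}
This is a choice of representative. The shift equations relate the five-point functions whose indices $s_i$ differ by integers with an even sum, so a bootstrap problem is attached to a class of indices. Suppose that no $x_i=s_i-b^2r_i$ is an integer, which is automatic for non-diagonal fields of rational spin. Shift each $x_i$ into $[-\frac12,\frac12]$. If the total shift is odd, move the largest one by one more unit, across zero. Then $|x_i|+|x_j|\le1<b^2$, and \eqref{eq:reduced} holds after relabelling.

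\paragraph{Definition of the solutions.}
For each channel $(ij)$ with $i<j\le3$, fix $\theta_{ij}\in\Q$. The \emph{spectrum} of this channel is the set of fields $(r,s)$ with
\begin{equation}\label{eq:spectrum}
r>0\,,\qquad r+r_i+r_j\in\Z\,,\qquad rs\in\theta_{ij}+\Z\,.
\end{equation}
The models of \cite{GJNRS} have $\theta_{ij}=0$, or $\theta_{ij}\in\{0,\frac12\}$ after the shifts above. Other values correspond to the deformed models of \cite{R26}.

A \emph{solution} is a multivalued real-analytic function $\Psi(y,z)$ that satisfies \eqref{eq:BPZ} and its right-moving counterpart, with $\eta=b^{-1}$, as well as the following conditions.
\begin{enumerate}
\item[(B1)] When $y$ goes around $z_i$, the function $\Psi$ is multiplied by $(-1)^{2r_i}$. By Lemma~\ref{lem:local} below, this means that near $z_i$ it is a sum of two terms, whose leading coefficients $G_i^\pm(z)$ are four-point functions with $s_i$ replaced by $s_i\pm1$.
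\item[(B2)] When $z$ goes around $0$, both $G_4^\pm$ are multiplied by $e^{2\pi\ir(\theta_{12}-r_1s_1-r_2s_2)}$, and similarly around $1$.
\item[(B3)] In each of the three channels, both $G_4^\pm$ are sums of blocks over the spectrum. In the channel $(12)$ the sum reads
\begin{equation}\label{eq:expansion}
\sum_{(r,s)}D_{(r,s)}\,\F_P(z)\bar\F_{\Pb}(\bar z)+\sum_{(r,s)\in\Z_{>0}^2}\big(D'_{(r,s)}+D''_{(r,s)}\partial_P\big)\big[\F_P(z)\bar\F_P(\bar z)\big]\,,
\end{equation}
where a block at a pole stands for the constant term of its Laurent expansion in the momentum. For some $\rho>0$, the part with given $(r,|s|)$ converges for $0<|z|,|\bar z|<\rho$, with $z,\bar z$ independent. The sum of these parts converges normally on the compact subsets of the universal cover of this domain.
\end{enumerate}
Condition (B3) is crossing symmetry, and (B1) expresses the shift equations. The second sum in \eqref{eq:expansion} allows for the logarithmic blocks of \cite{NR21}, without prescribing their coefficients. We denote the vector space of solutions by $\Sol$.

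\begin{Theorem}\label{thm:main}
There is an injective linear map $\Sol\to\C^{\mathcal M}$, $\Psi\mapsto(\phi_M)_{M\in\mathcal M}$. In particular, $\dim\Sol\le|\mathcal M|$.
\end{Theorem}

If diagonal or degenerate fields are added to the spectra, then two solutions in which they have the same coefficients differ by an element of $\Sol$. For four diagonal fields or four one-leg fields, $\mathcal M$ is empty, and these coefficients determine the solution.

\paragraph{Structure constants.}
Let $G=G_4^\epsilon$ with $\epsilon=-\mathrm{sign}\,\Pb_4$. Its fourth field $(r_4,s_4+\epsilon)$ is denoted by $4'$. We have $|\Pb_{4'}|=\big||\Pb_4|-\delta\big|$, and \eqref{eq:reduced} gives
\begin{equation}\label{eq:reduced2}
|\Pb_3|+|\Pb_{4'}|<\tfrac b2\,.
\end{equation}
Let $\Gamma_b$ be the double Gamma function, with $\Gamma_b(x+\eta)=\sqrt{2\pi}\,\eta^{\eta x-1/2}\,\Gamma_b(x)/\Gamma(\eta x)$ for $\eta=b^{\pm1}$. Following \cite{NRJ,Cai26}, we set
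\begin{equation}
C_{123}=\prod_{\epsilon_1,\epsilon_2,\epsilon_3=\pm}\Gamma_b\Big(\frac Q2+\frac b2\Big|\sum_i\epsilon_ir_i\Big|+\frac1{2b}\sum_i\epsilon_is_i\Big)^{-1},\qquad
B_{(r,s)}=\prod_{\pm,\pm}\Gamma_b\Big(b^{\pm1}+br\pm\frac sb\Big)^{-1}.
\end{equation}
A field is \emph{light} if $|\Pb|<\delta$. Each family $(r,s+2\Z)$ in the spectrum contains exactly one light field, and the shift equations relate the members of a family. A \emph{phase} is a number $e^{\ir\pi x}$ with $x\in\Q+\Q b^2+\sum_i\Q s_i$, and $\K$ is the field generated by the phases.

\begin{Theorem}\label{thm:constants}
There are numbers $g^M_{(r,s)}\in\K$, independent of the solution, such that the light structure constants of $G$ in the channel $(12)$ are
\begin{equation}\label{eq:DCCB}
D_{(r,s)}=\frac{C_{12(r,s)}\,C_{34'(r,s)}}{B_{(r,s)}}\sum_{M\in\mathcal M}g^M_{(r,s)}\,\phi_M\,.
\end{equation}
They are obtained from the triangular system \eqref{eq:triangular}.
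\end{Theorem}

\section{Action of the diagrams on correlation functions}\label{sec:action}

\subsection{Arc operators}

Near $z_i$, we use the coordinate $x=y-z_i$, or $x=1/y$ for $i=4$, and differentiate in $z$ at fixed $x$. We divide $\psi$ by a power of $x$, and by a holomorphic function equal to $1$ at $x=0$, so as to remove the first derivative in $x$. Then \eqref{eq:BPZ} becomes
\begin{equation}\label{eq:normal}
x^2\partial_x^2\varphi=(\nu^2-\tfrac14)\varphi+xX(x)\varphi\,,\qquad\nu=\pm\eta P_i\,,
\end{equation}
where $X(x)$ is a differential operator of order one in $z$, holomorphic at $x=0$. Since the order in $z$ is lower than the order in $x$, the equation can be solved without shrinking the domain in $z$.

\begin{Lemma}\label{lem:local}
Suppose that the coefficients of $X$ are holomorphic for $|x|<R$ and $z$ in an open set $U$. There is a continuous linear map $\sR_\nu$ from holomorphic functions on $U$ to solutions of \eqref{eq:normal} for $0<|x|<R$ and $z\in U$, multivalued in $x$, and a continuous linear map $\sE_\nu$ in the opposite direction. They are entire in $\nu$, commute with the restriction of $U$, and satisfy
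\begin{equation}
\sR_\nu f=x^{\frac12+\nu}\Big(\frac f{\Gamma(1+2\nu)}+O(x)\Big)\,,\qquad\sE_\nu\sR_\nu=0\,,\qquad\sE_\nu\sR_{-\nu}=\frac{\sin2\pi\nu}\pi\,.
\end{equation}
If $2\nu\notin\Z$, each solution is uniquely of the form $\sR_\nu f_++\sR_{-\nu}f_-$. Along a path in $y$ that avoids the marked points for all $z\in U$, the Cauchy problem for \eqref{eq:BPZ} with data holomorphic on $U$ has a unique solution, which is holomorphic on $U$ and continuous in the data.
\end{Lemma}

The proof is given in Appendix~\ref{app:local}. We write $\sR_i^\epsilon$ and $\sE_i^\epsilon$ for these maps at $z_i$, with $\nu=\epsilon\eta P_i$. By uniqueness and continuity in $\nu$, they are M\"obius covariant. They act on real-analytic functions, viewed as holomorphic germs in $z$ and $\bar z$.

\paragraph{Definition.}
Let $a$ be an arc from $z_i$ to $z_j$, with $i\ne j$, and let $f$ be a four-point function with left momenta $P_1,\dots,P_4$. Consider \eqref{eq:BPZ} with $\eta=b$, and with $P_i$ replaced by $P_i-\epsilon b/2$. We set
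\begin{equation}
A_a^{\epsilon\epsilon'}f=2\pi\,\sE_j^{\epsilon'}\,\sR_i^\epsilon f\,,
\end{equation}
where $\sR_i^\epsilon f$ is continued along $a$. The result is a four-point function with left momenta $P_i-\epsilon b/2$ and $P_j-\epsilon'b/2$ at the ends of $a$, and unchanged right momenta. The operator depends only on the isotopy class of $a$, up to a phase that comes from the branches of $x^\nu$. It commutes with analytic continuation in $z$, provided that $a$ is carried along. The degenerate field with $\eta=b$ is only a tool here, and no assumption is made about it.

For a diagram $\mu$, we let $A_\mu$ be the product, in any order, of the following factors.
\begin{enumerate}
\item[1)] An arc $a$ between distinct points gives $A_a^{++}$.
\item[2)] An arc from $z_i$ to itself has a single marked point $z_j$ on one side. It gives $A_a^{++}A_a^{+-}$, where $a$ joins $z_i$ to $z_j$ on that side.
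\item[3)] A closed loop gives $A_a^{++}A_a^{--}$, where $a$ joins the two marked points on one of its sides.
\end{enumerate}
Rule 2) is borrowed from the tagged arcs of \cite{FST}. The operator $A_\mu$ changes each $P_i$ into $P_i-br_i=\Pb_i$, so it makes the four fields diagonal. If $\mu$ is disjoint from a channel curve, then so are all the arcs in $A_\mu$.

\subsection{Action on conformal blocks}

By (F2) and (F3), the formal series satisfy, in either disc,
\begin{equation}\label{eq:formal}
\sR_l^\epsilon\F_P=\mathcal D_P\,\varphi_l^\epsilon\,,\qquad\sE_l^\epsilon\,\mathcal D_P\,\varphi=\pm\Wr(\varphi,\varphi_l^\epsilon)\,\F_P\,,
\end{equation}
up to phases. This holds for generic external momenta, and hence for all of them, because both sides are entire in these momenta. To pass from one disc to the other, we expand $\mathcal D_P\varphi$ on $\B_P^\pm$ and use (F3). We refer to these steps as the \emph{formal rules}.

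Let the arc $a$ be in minimal position with respect to the neck. It crosses the neck $k$ times and is cut into $k+1$ \emph{pieces}. A piece between different boundaries of a disc is deformed to a seam. A piece from the neck to itself is deformed to follow a seam, circle a marked point and return. Each crossing then has a winding angle $\vartheta\in\pi\Z$, namely the variation of $\arg y$ from its outer end to its inner end.

We assign to each crossing a sign $\sigma$, and it changes the intermediate momentum by $-\sigma b/2$. Thus each end of a piece changes one of the three momenta $P_l,P_m,P_n$ of its disc by $\pm b/2$. We call \emph{forms} the eight quantities $\ell=\pm P_l\pm P_m\pm P_n$. A piece changes each form by $0$ or $\pm b$. We set
\begin{equation}
\sv(\ell)=\frac{\sqrt{2\pi}}{\Gamma(\frac12+b\ell-\frac12b^2)}\,,\qquad\sn(P)=\frac{\Gamma(2bP)\,\Gamma(1+2bP-b^2)}{2\pi}\,.
\end{equation}

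\begin{Proposition}\label{prop:rules}
By the formal rules, $A_a^{\epsilon\epsilon'}\F_P$ is a sum over $\sigma_1,\dots,\sigma_k$ of multiples of $\F_{P-(\sigma_1+\dots+\sigma_k)b/2}$. Each coefficient is a phase times the following factors, evaluated at the momenta reached just before the step:
\begin{enumerate}
\item[\rm(i)] $\sn(\sigma P)\,e^{-\ir\sigma\vartheta bP}$ for each crossing;
\item[\rm(ii)] $\sv(\ell)$ each time that a piece lowers a form $\ell$;
\item[\rm(iii)] an element of $\K[e^{\pm\ir\pi bP}]$ for each piece from the neck to itself whose two signs differ.
\end{enumerate}
\end{Proposition}

\begin{proof}
The path enters a disc at a boundary $l$ with a sign $\epsilon$, and the solution is then a multiple of $\varphi_l^\epsilon$. In the hypergeometric equation, the momentum at the entrance has been changed, and the one at the exit has not. Leaving at a boundary $m$ with a sign $\epsilon'$ produces the Wronskian with $\varphi_m^{\epsilon'}$.

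For $l\ne m$, this Wronskian is $\pm(2\pi)^{-1}\sv(\ell_+)\sv(\ell_-)$ by \eqref{eq:Gauss}, where $\ell_\pm=\epsilon P_l+\epsilon'P_m\pm P_n$ are the lowered forms. For a piece from the neck $l$ to itself, let $\mathsf M$ be the monodromy around the circled point $m$. Its eigenvalues are $-e^{\pm2\pi\ir bP_m}$. Expanding $\varphi$ on $\varphi_m^\pm$ gives
\begin{equation}
\Wr(\mathsf M\varphi,\varphi)=\pm2\pi\ir\,\Wr(\varphi,\varphi_m^+)\,\Wr(\varphi,\varphi_m^-)\,.
\end{equation}
If the two signs are equal, the piece thus contributes $\pm\ir(2\pi)^{-1}\prod\sv(\ell)$, over the four lowered forms $\epsilon P_l\pm P_m\pm P_n$. If they differ, it contributes $\pm\pi^{-1}\sin(2\pi\nu)$ times a diagonal entry of $\mathsf M$ in the basis $\varphi_l^\pm$, where $\nu$ is the exponent at the neck. The traces of the monodromies around the two marked points determine this product, and give $(2\pi)^{-1}$ times a factor of type (iii).

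At a crossing, we take the coefficient of $x^{1/2-\sigma bP}$ in one disc, which gives $\Gamma(2b\sigma P)$. We then normalise the solution in the other disc, which gives $\Gamma(1+2b\sigma P-b^2)$. For an inward crossing, the exponent of $y$ in the five-point block is $\frac12(1-b^2)-\sigma bP$. For an outward crossing, the sign of $\sigma bP$ and the direction of the rotation are both reversed. Either way the winding contributes $e^{-\ir\sigma\vartheta bP}$ times a phase. Finally, the powers of $2\pi$ from the definition, the $k$ crossings and the $k+1$ pieces cancel.
\end{proof}

For a form $\ell=\pm P_l\pm P_m\pm P$, let $n_\ell=\pm r_l\pm r_m\pm r$, with the same signs. We define
\begin{equation}\label{eq:Pi}
\Pi_r(P)=\prod_{k=0}^{2r-1}\sn\big(P-\tfrac12kb\big)\ \prod_{\ell:\,n_\ell>0}\ \prod_{k=0}^{n_\ell-1}\sv(\ell-kb)\,,
\end{equation}
where $\ell$ runs over the forms of both discs.

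\begin{Proposition}\label{prop:leading}
For each diagram $\mu$, we have a finite sum $A_\mu\F_P=\sum_ja_j(P)\F_{P-jb}$, with $j\in r_1+r_2+\Z$. For $j>0$, the ratio $a_j/\Pi_j$ is in $\K(e^{\ir\pi bP})$. For $\mu=\mu_{r,n}$, we have $a_j=0$ for $j>r$, and
\begin{equation}
a_r(P)=\kappa_{r,n}\,e^{-\ir(\vartheta_r+2\pi n)bP}\,\Pi_r(P)\,,
\end{equation}
where $\kappa_{r,n}$ is a phase, and $\vartheta_r\in\pi\Z$ is independent of $n$.
\end{Proposition}

\begin{proof}
The total number of crossings has the parity of $2r_1+2r_2$, which gives the range of $j$. In each term of $a_j$, the intermediate momentum and the forms perform walks with fixed endpoints. A step and its reverse contribute
\begin{equation}
\sv(\ell)\,\sv(b-\ell)=2\cos\pi b(\ell-\tfrac b2)\,,\qquad\sn(P)\,\sn(\tfrac b2-P)=\frac1{4\sin(2\pi bP)\sin\pi(b^2-2bP)}\,.
\end{equation}
The unpaired steps give $\Pi_j$.

Let $\mu=\mu_{r,n}$. A component replaced by two copies of an arc $a$ is isotopic to the boundary of a thin neighbourhood of $a$. This boundary is in minimal position if $a$ is, and minimal positions are unique up to isotopies that preserve the neck \cite{FM}. Passing from the two copies of $a$ to the component only merges two pieces that end, with opposite signs, at a circled point. Hence $A_\mu$ has $2r$ crossings, and $a_r$ is the term where all their signs are positive.

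In this term, a piece of $\mu$ from $l$ to $m\ne l$ lowers $P_l+P_m\pm P_n$, and a piece from $l$ to itself lowers $P_l\pm P_m\pm P_n$. A form and its opposite could both be lowered only if a disc contained a piece from $l$ to itself and a piece with no end at $l$. Such pieces intersect. The forms therefore vary monotonically, and the factors $\sv$ and $\sn$ multiply to $\Pi_r$ for any order of the arcs.

The remaining factor is a phase times $e^{-\ir\vartheta bP}$, where $\vartheta$ is the sum of the winding angles. This sum is the same for $\mu$ and for its arcs. It does not depend on the marked point chosen for a piece from the neck to itself, since changing it adds $\pi$ to one angle and $-\pi$ to another. A factor $\Omega$, suitably oriented, moves each of the $2r$ ends by one step, and adds $2\pi$ to the sum.
\end{proof}

\begin{Lemma}\label{lem:Pi}
For the external fields $1,2,3,4'$ and a light field $(r,s)$, the number $\Pi_r(P)$ is finite and positive, and
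\begin{equation}\label{eq:PiCC}
\Pi_r(P)=\kappa_0\,\frac{\bar C_{12}\,\bar C_{34'}}{\bar B}\,\frac{B_{(r,s)}}{C_{12(r,s)}\,C_{34'(r,s)}}\,.
\end{equation}
Here $\bar B$ and $\bar C$ are the constants of the diagonal fields with momenta $\Pb$ and $\Pb_i$, and $\kappa_0>0$ depends only on the external fields.
\end{Lemma}

\begin{proof}
Let $\bar\ell=\ell-n_\ell b$ be the form built from the right momenta. We have $|2b\Pb|<1$, and $|\bar\ell|<\frac b2+\delta$ by \eqref{eq:reduced} and \eqref{eq:reduced2}. The arguments of the Gamma functions in \eqref{eq:Pi} are $2b\Pb+kb^2$, $1+2b\Pb+(k-1)b^2$ and $\frac12+b\bar\ell+(k-\frac12)b^2$, with $k\ge1$. They are all positive. The shift relation of $\Gamma_b$ gives
\begin{equation}
\prod_k\sn\big(P-\tfrac12kb\big)=b^{4rs}\prod_\pm\frac{\Gamma_b(b^{\pm1}+2\Pb)}{\Gamma_b(b^{\pm1}+2P)}\,,\qquad
\prod_k\sv(\ell-kb)=b^{(\bar\ell^2-\ell^2)/2}\,\frac{\Gamma_b(\frac Q2+\ell)}{\Gamma_b(\frac Q2+\bar\ell)}\,.
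\end{equation}
The first product is $b^{4rs}B_{(r,s)}/\bar B$. Since $C_{12(r,s)}=\prod_\ell\Gamma_b(\frac Q2+\max(\ell,\bar\ell))^{-1}$, the forms of the inner disc give $b^{-2(r_1s_1+r_2s_2+rs)}\bar C_{12}/C_{12(r,s)}$. The outer disc is similar, and the powers $b^{rs}$ cancel.
\end{proof}

\subsection{Action on five-point functions}

\paragraph{Admissible functions.}
A \emph{generalised block} of momentum $P_0\in\R$ is a formal series $\mathrm{Res}_{P=P_0}f(P)\F_P$, where $f$ is meromorphic near $P_0$ and the residue is taken order by order. It may contain logarithms. The next lemma is proven in Appendix~\ref{app:transport}.

\begin{Lemma}\label{lem:transport}
Let $F$ be a finite sum of generalised blocks that converges for $|z|<\rho$, and let $\eta=b^{\pm1}$. Continue $\sR_l^\epsilon F$ along a path, and possibly apply $\sE_m^{\epsilon'}$ at its end. The result is the series obtained by applying the formal rules under the residue signs. This series converges for small $z$ in the discs, and for small $y$ and $z/y$ in the neck, on a domain that depends only on $\rho$ and on the path.
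\end{Lemma}

A four-point function is \emph{admissible} if each of its branches is, in each channel, a sum of convergent terms, which converges normally as in (B3) and has the following properties:
\begin{enumerate}
\item[1)] each term is a sum of products of a left and a right generalised block, with uniform bounds on the number of products and on the orders of the poles;
\item[2)] only finitely many terms involve a pair of momenta in a given bounded set;
\item[3)] no right momentum is in $\delta\Z$.
\end{enumerate}
The functions $G_4^\pm$ of a solution are admissible, since $s\in\Q$ and $b^2r\notin\Q$ in the spectrum. A convergent term can be written as a finite sum of products of convergent left and right series, because in a shortest such sum the factors are linear combinations of its coefficients. Lemma~\ref{lem:transport} therefore applies term by term. With the continuity in Lemma~\ref{lem:local}, it shows that the arc operators preserve admissibility.

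Now let $\eta=b^{-1}$, $P_i-\Pb_i\in\frac b2\Z$ and $2\Pb_i/b\notin\Z$. Near $z_i$, a solution of both BPZ equations is a sum of four terms $\sR_i^\epsilon\bar\sR_i^{\bar\epsilon}G_i^{\epsilon\bar\epsilon}$. The terms with $\epsilon=\bar\epsilon$ have the monodromy $(-1)^{2(P_i-\Pb_i)/b}$, and the others do not. We call it a \emph{five-point function} if
\begin{equation}\label{eq:nocross}
\Psi=\sum_\pm\sR_i^\pm\,\bar\sR_i^\pm\,G_i^\pm\,,\qquad i=1,\dots,4\,.
\end{equation}
This is condition (B1), and we normalise $G_i^\pm$ by \eqref{eq:nocross}. We say that $\Psi$ is admissible if $G_i^\pm$ are admissible for one $i$. By Lemma~\ref{lem:transport}, they are then admissible for all $i$.

\begin{Proposition}\label{prop:five}
Let $\Psi$ be an admissible five-point function, and $A$ be an arc operator. There is an admissible five-point function whose four-point functions are $k_i^\pm AG_i^\pm$, for some nonzero constants $k_i^\pm$ that do not depend on $\Psi$.
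\end{Proposition}

\begin{proof}
We continue in $z$ and relabel the points, so that the arc joins $z_1$ to $z_2$ in the inner disc. Changing the signs of $P_1,P_2$ if needed, we take $A=A_a^{++}$. By Proposition~\ref{prop:rules}, $A$ multiplies $\F_P$ by $g(P;P_1)=\prod_\pm\sv(P_1+P_2\pm P)$ and lowers $P_1,P_2$ by $b/2$.

Define $\Psi'=\sum_\pm\sR_4^\pm\bar\sR_4^\pm AG_4^\pm$. It suffices to show that $\sE_i^\tau\Psi'$ is a nonzero constant times $A\,\sE_i^\tau\Psi$, for $i=1,2,3$ and $\tau=\pm$. Indeed, the terms with $\epsilon\ne\bar\epsilon$ then vanish for $\Psi'$ because they vanish for $\Psi$. By Lemma~\ref{lem:transport} and continuity, we may check this on a formal left block of generic momentum.

The map $\Psi\mapsto\Psi'$ multiplies $\mathcal D_P\varphi$ by $g(P;P_1)$. The case $i=3$ follows, because the hypergeometric equation of the outer disc does not involve $P_1,P_2$. For $i=1$, take a five-point block with momentum $P'+\sigma\delta$ next to $z_1,z_2$, and $P'$ on the other side. By \eqref{eq:formal}, its image under $\sE_1^\tau$ is $\F_{P'}$ with $P_1$ replaced by $P_1-\tau\delta$, times
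\begin{equation}
w_\tau(P_1,P_2)=\prod_\pm\Gamma\big(\tfrac12+(\sigma P'+\tau P_1\pm P_2)/b\big)^{-1},
\end{equation}
a constant phase, and a factor independent of $P_1,P_2$. We claim that
\begin{equation}\label{eq:commute}
g(P'+\sigma\delta;P_1)\,w_\tau(P_1-\tfrac b2,P_2-\tfrac b2)=\tau\,b^{-2\tau}\,g(P';P_1-\tau\delta)\,w_\tau(P_1,P_2)\,.
\end{equation}
Set $v_\pm=P_1+P_2\pm P'-\frac b2$. For $\tau=+$, the ratio of the two factors $g$ is $1/(bv_\sigma)$, and the ratio of the two factors $w_\tau$ is $v_\sigma/b$. For $\tau=-$, these ratios are $bv_{-\sigma}$ and $-b/v_{-\sigma}$. This proves \eqref{eq:commute}, where the constant is independent of $\sigma$ and $P'$. The case $i=2$ is the same.
\end{proof}

For $\Psi\in\Sol$, we denote by $A_\mu\Psi$ the five-point function obtained by iterating this proposition. We normalise it so that $G$ is mapped to $A_\mu G$.

\section{A conserved quantity}\label{sec:conserved}

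In this section, $\eta=b^{-1}=2\delta$, and the four external fields are diagonal and reduced. We write $p_i=|P_i|$, and label a diagonal field by its momentum in $B$ and $C$.

\subsection{The Liouville five-point function}

Set $\gamma=2/b\in(0,2)$, $z_0=y$, $\alpha_0=-\eta$, $\alpha_i=Q-2p_i$ and $\gamma\lambda=\sum_{k=0}^4\alpha_k-2Q$. By \eqref{eq:reduced}, the Seiberg bounds $\alpha_k<Q$ and $\lambda>0$ hold. Write $|v|_+=\max(|v|,1)$. Let $\mathsf m$ be the Gaussian multiplicative chaos with parameter $\gamma$ and mean $|v|_+^{-4}d^2v$, for the covariance $\log(|v|_+|v'|_+/|v-v'|)$. The Liouville correlation function is
\begin{equation}\label{eq:Phi}
\Phi(y,z)=\Gamma(\lambda)\!\!\prod_{0\le j<k\le3}\!\!|z_j-z_k|^{-\alpha_j\alpha_k}\ \mathbb E\big[Z^{-\lambda}\big]\,,\qquad
Z=\int_\C\frac{|v|_+^{\gamma(\alpha_0+\dots+\alpha_4)}}{\prod_{k=0}^3|v-z_k|^{\gamma\alpha_k}}\,\mathsf m(d^2v)\,.
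\end{equation}
We use three known results.
\begin{enumerate}
\item[(L1)] The function $\Phi$ is positive, continuous, single-valued and M\"obius covariant \cite{DKRV}.
\item[(L2)] In the sense of distributions, it satisfies \eqref{eq:BPZ} and its complex conjugate, with $\eta^2$ replaced by $-\eta^2$, also in $\Delta_0$, and $\Delta_i$ replaced by $1-\Delta_i$ for $i\ge1$ \cite{KRV19}.
\item[(L3)] Let $K(p,p',p'')$ be the analogue of \eqref{eq:Phi} with three weights $Q-2p$, $Q-2p'$, $Q-2p''$ at $0,1,\infty$. Within the Seiberg bounds, it is given by the DOZZ formula \cite{KRV20}
\begin{equation}\label{eq:DOZZ}
K(p,p',p'')=\Lambda_0\,\Lambda^{p+p'+p''}\,\frac{\Upsilon(2p)\Upsilon(2p')\Upsilon(2p'')}{C_{pp'p''}}\,,\qquad\Upsilon(x)=\frac1{\Gamma_b(x)\Gamma_b(Q-x)}\,,
\end{equation}
where $\Lambda_0,\Lambda>0$ depend only on $b$.
\end{enumerate}

The following estimates are proven in Appendix~\ref{app:GMC}.

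\begin{Proposition}\label{prop:GMC}
Let $|z|=e^{-T}$ and $|y|=e^{-t}$, with $T$ large, and fix $\xi_0>0$. For $\xi_0\le t\le T-\xi_0$, we have
\begin{equation}\label{eq:neckPhi}
\Phi=|z|^{-2-2h}\,|y|^{1+\eta^2}\,\frac{e^{-2\delta^2t^2/T}}{\gamma\sqrt{2\pi T}}\;k(y,z)\,,
\end{equation}
where $k$ is bounded. As $T\to\infty$ with $t/T\to u\in(0,1)$, it tends to $K(p_1,p_2,\delta u)\,K(p_3,p_4,\delta-\delta u)$. For $t\le\xi_0$, we have
\begin{equation}\label{eq:outerPhi}
\Phi=O\big(|z|^{-2-2h}\,|y-1|^{\eta\alpha_3}\,|y|^{\eta(2Q+\eta-\alpha_3-\alpha_4)}\big)\,.
\end{equation}
\end{Proposition}

\subsection{The conservation law}

For a five-point function $\Psi$, we define
\begin{equation}
\I(\Psi)=\int_\C|\varpi|^2\,\Psi\,\Phi\;d^2y\,.
\end{equation}
For general positions, $|\varpi|^2$ reads $\prod_{i<j}|z_i-z_j|^2/\prod_i|y-z_i|^2$. The product $\Psi\Phi$ has dimensions $(-1,-1)$ at $y$ and $(1,1)$ at each $z_i$. Hence $\I$ is M\"obius invariant, and has the same expression in all channels.

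\begin{Proposition}\label{prop:conserved}
The integral $\I(\Psi)$ converges, and is constant under continuation in $z$.
\end{Proposition}

\begin{proof}
Near $z_i$, put the equations of $\Psi$ and $\Phi$ in the form \eqref{eq:normal}. Both have $\nu=\eta p_i<\frac12$, and the two powers of $|x|$ that are removed cancel, up to a factor $|x|^{-4}$ at infinity. Let $\hat\Psi$ and $\hat\Phi$ be the resulting functions. The integrand is $|x|^{-2}\hat\Psi\hat\Phi\,d^2x$ times a smooth function. By \eqref{eq:nocross}, $\hat\Psi$ is a sum of two terms, equal to $|x|^{1\pm2\nu}$ times smooth functions. The negative moments of the chaos are finite, so \eqref{eq:Phi} gives $\hat\Phi=O(|x|^{1-2\nu})$. The integrand is thus $O(|x|^{-4\nu})$, and $\I$ is a continuous function of $z$.

From \eqref{eq:BPZ}, (L2) and $\partial_z\varpi=(y-z)^{-2}-\frac1{y(y-1)}$, we find that away from the marked points
\begin{equation}\label{eq:current}
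\partial_z\big(|\varpi|^2\Psi\Phi\big)=\partial_y\Big[\frac{\bar\varpi}{\eta^2}\big(\Phi\,\partial_y\Psi-\Psi\,\partial_y\Phi\big)+\bar\varpi\Big(\frac1y+\frac1{y-1}\Big)\Psi\Phi\Big]\,.
\end{equation}
We test this identity against a smooth compactly supported function of $z$, times radial cutoffs that vanish for $|x|<\varepsilon$ and equal $1$ for $|x|>2\varepsilon$. After moving the derivative off $\Phi$, each marked point contributes an error $\int\hat\Phi\,k_\varepsilon\,d^2x\,d^2z$ supported in $\varepsilon\le|x|\le2\varepsilon$. Write $x=\varrho e^{\ir\theta}$. By the local form of $\hat\Psi$, the kernel $k_\varepsilon$ is a finite sum of terms $e^{-\ir\theta}k(\varrho)f(z)$, with $k=O(\varepsilon^{-2-2\nu})$ and $f$ a fixed test function, plus a remainder $O(\varepsilon^{-1-2\nu})$. The remainder contributes $O(\varepsilon^{2-4\nu})$.

The other terms only involve the Fourier mode $m(\varrho)=\int\hat\Phi\,e^{-\ir\theta}f(z)\,d\theta\,d^2z$. On this mode, $\bar x\partial_{\bar x}$ acts as $\frac12(\varrho\partial_\varrho-1)$. The conjugate of \eqref{eq:normal}, with $\partial_{\bar z}$ moved onto $f$, gives
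\begin{equation}
\big[(\varrho\partial_\varrho-2)^2-4\nu^2\big]m=O(\varrho^{2-2\nu})\,.
\end{equation}
Hence $m=O(\varrho^{2-2\nu}|\log\varrho|)$, and the whole error is $O(\varepsilon^{2-4\nu}|\log\varepsilon|)$. It tends to zero, so $\partial_z\I=0$ as a distribution. The proof of $\partial_{\bar z}\I=0$ is the same.
\end{proof}

\subsection{The sum rule}

We evaluate $\I$ in the limit $z\to0$. This requires a bound that is uniform in the exponents, proven in Appendix~\ref{app:PL}.

\begin{Lemma}\label{lem:PL}
For $\xi\in\C^d$, let $F(\xi)=\sum_{j=1}^Le^{-a_j\cdot\xi}\,\pi_j(\xi)\,g_j(e^{-\xi_1},\dots,e^{-\xi_d})$. Here $a_j\in\R^d$, the $\pi_j$ are polynomials of degree less than $L$, and the $g_j$ are holomorphic near the closed polydisc of radius $e^{-\xi_0}$. Let $\|F\|$ be the maximum of $|F|$ for $\mathrm{Re}\,\xi_i=\xi_0$ and $|\mathrm{Im}\,\xi_i|\le2\pi L^2$. If $v_i=\mathrm{Re}\,\xi_i-\xi_0\ge0$ and $|\mathrm{Im}\,\xi_i|\le\pi$, then
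\begin{equation}
|F(\xi)|\le C(1+|v|)^N\,e^{-\min_ja_j\cdot v}\,\|F\|\,,
\end{equation}
where $C$ and $N$ depend only on $L$ and $d$.
\end{Lemma}

\begin{Proposition}\label{prop:sumrule}
Let $\Psi$ be an admissible five-point function. Suppose that, on some branch near $z=0$, the monomials of $G_4^\pm$ whose exponents in $z$ and $\bar z$ are both at most $h+\delta^2$ are of the form $|z|^{2h+2p^2}$, with $0<p<\delta$ and without logarithms. Let $D_p$ be their coefficients in $G$. Then
\begin{equation}\label{eq:sumrule}
\I(\Psi)=\kappa_1\sum_{0<p<\delta}D_p\,\frac{B_p}{C_{12p}\,C_{34'p}}\,,
\end{equation}
where $\kappa_1\ne0$ depends only on the external fields.
\end{Proposition}

\begin{proof}
We first identify the leading monomials of $\Psi$ in the neck. All exponents of $z$ and $\bar z$ are at least $h$, and $\delta^2<1$. At fixed $y$, the part of $\Psi$ with both exponents at most $h+\delta^2$ is therefore $\sum_p|z|^{2h+2p^2}H_p(y)$, where $H_p=D_p|\varphi|^2+\tilde D_p|\tilde\varphi|^2$. Here $\varphi$ and $\tilde\varphi$ are the hypergeometric solutions at $z_4$ with $\nu=-\eta p_4$ and $\nu=\eta p_4$. Along the seam, their coefficients on the solution $y^{(1-\eta^2)/2+\sigma\eta p}(1+\cdots)$ are
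\begin{equation}\label{eq:cc}
c_\sigma=\frac{\Gamma(-2\sigma\eta p)}{\prod_\pm\Gamma(\frac12-\eta(p_4+\sigma p\pm p_3))}\,,\qquad
\tilde c_\sigma=\frac{\Gamma(-2\sigma\eta p)}{\prod_\pm\Gamma(\frac12+\eta(p_4-\sigma p\pm p_3))}\,.
\end{equation}
We have $\tilde c_\pm\ne0$, since $p_4\ge p_3$ and $0<2\eta p<1$. The function $H_p$ is single-valued, which forces $D_pc_+c_-+\tilde D_p\tilde c_+\tilde c_-=0$. The coefficient of $|y|^{1-\eta^2-2\eta p}$ in $H_p$ is thus $N_p=D_pc_-(c_-\tilde c_+-c_+\tilde c_-)/\tilde c_+$. The determinant is a ratio of Wronskians, equal to $\pm\sin(2\pi\eta p_4)/(2\pi\eta p)$. With $l(x)=\Gamma(x)/\Gamma(1-x)$, we obtain
\begin{equation}\label{eq:Np}
N_p\propto D_p\,\frac{l(2\eta p)}{\prod_\pm l(\frac12+\eta(p-p_4\pm p_3))}\,,
\end{equation}
where $\propto$ hides a nonzero factor that depends only on the external fields.

Second, we show that only these monomials contribute as $z=e^{-T}\to0$. By Lemmas~\ref{lem:local} and~\ref{lem:transport}, $\Psi$ is a normally convergent sum of terms $\Psi_j$. For a suitable $\xi_0$, Lemma~\ref{lem:PL} applies to each of them, with a common $L$, in the variables $y$, $z/y$ and their conjugates. Let $u=(t-\xi_0)/(T-2\xi_0)\in[0,1]$. Consider a monomial of $\B_P^\sigma\bar\B_{\Pb}^{\bar\sigma}$, of total relative degree $n$ in $y,\bar y$ and $n'$ in $z/y,\bar z/\bar y$. By \eqref{eq:neckPhi}, its contribution to the integrand of $\I$, with respect to $dt\,d\arg y$, has the exponential order $e^{-TE(u)}$, where
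\begin{equation}
E(u)=(\sigma P+\delta u)^2+(\bar\sigma\Pb+\delta u)^2+nu+n'(1-u)\,.
\end{equation}
Since $\Pb\notin\delta\Z$, the equation $E(u)=0$ requires $0<u<1$. It then requires $n=n'=0$ and $\sigma P=\bar\sigma\Pb=-\delta u$. These are the monomials found above, and they occur in finitely many $\Psi_j$. We subtract them. For the other monomials, $E\ge E_0>0$ on $[0,1]$, because bounded sets contain finitely many pairs of momenta. By Lemma~\ref{lem:PL} and normal convergence, their total contribution is $O(T^{N+1}e^{-E_0T})$.

For $t\le\xi_0$, we apply Lemma~\ref{lem:PL} in $z,\bar z$ at fixed $y$. It gives $\Psi=O(T^N|z|^{2h+E_1})$, with $E_1=\min(P^2+\Pb^2)>0$, times the powers of $|x|$ at $z_3$ and $z_4$ given by Lemma~\ref{lem:local}. By \eqref{eq:outerPhi}, the integrand is $O(T^Ne^{-E_1T})$ times a fixed integrable function. The region $t\ge T-\xi_0$ is treated in the same way, after the map $y\mapsto z/y$.

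Third, we integrate the leading monomials. Each gives the density $N_p\,k\,e^{-2(pT-\delta t)^2/T}/(\gamma\sqrt{2\pi T})$, up to a bounded factor that tends to $1$ inside the neck. By dominated convergence and Proposition~\ref{prop:conserved},
\begin{equation}
\I(\Psi)=\frac\pi{\gamma\delta}\sum_pN_p\,K(p_1,p_2,p)\,K(p_3,p_4,\delta-p)\,.
\end{equation}
The relation $\Upsilon(x+\eta)=\eta^{1-2\eta x}\,l(\eta x)\Upsilon(x)$ gives
\begin{equation}
l(2\eta p)\Upsilon(2p)\propto\eta^{4\eta p}\,\Upsilon(\eta+2p)\,,\qquad
C_{3,4,\delta-p}\prod_\pm l\big(\tfrac12+\eta(p-p_4\pm p_3)\big)\propto\eta^{4\eta p}\,C_{34'p}\,.
\end{equation}
With \eqref{eq:DOZZ}, \eqref{eq:Np} and $\Upsilon(\eta+2p)\Upsilon(\eta-2p)=B_p$, this yields \eqref{eq:sumrule}.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:constants}}\label{sec:proofs}

\subsection{The numbers attached to the maps}

Let $\Psi\in\Sol$. For a light field of the channel $(12)$ and for a diagram $\mu$, we set
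\begin{equation}
g_{(r,s)}=\frac{B_{(r,s)}\,D_{(r,s)}}{C_{12(r,s)}\,C_{34'(r,s)}}\,,\qquad\phi(\mu)=\frac{\I(A_\mu\Psi)}{\kappa_0\kappa_1}\,.
\end{equation}

\begin{Proposition}\label{prop:phi}
With the coefficients $a_j$ of Proposition~\ref{prop:leading}, we have the finite sum
\begin{equation}\label{eq:phi}
\phi(\mu)=\sum_{(r,s)\ \mathrm{light}}\frac{a_r(P)}{\Pi_r(P)}\,g_{(r,s)}\,,
\end{equation}
whose coefficients are in $\K$. If $\mu$ is split, then $\phi(\mu)=0$.
\end{Proposition}

\begin{proof}
The operator $A_\mu$ does not act on the right blocks. In \eqref{eq:expansion}, the monomials with a right exponent at most $\bar h+\delta^2$ form the sum $\sum D_{(r,s)}\F_P(z)\,\bar z^{\bar h+\Pb^2}$ over the light fields. Indeed, the second sum in \eqref{eq:expansion} has $P\ge Q/2>\delta$. A light field has $s>-1$, so $P$ is not a pole of $\F_P$.

In $A_\mu\F_P$, the momenta $P-jb$ lie in $\Pb+b\Z$. Since $b-\delta>\delta$, only $j=r$ gives a momentum of modulus at most $\delta$, namely $\Pb$. The series $A_\mu\F_P$ is regular in $P$, by Lemma~\ref{lem:transport} applied to the vanishing residues of $\F_P$. No other $j$ contributes to its lowest exponent, so $a_r$ is regular and this exponent carries no logarithm. Proposition~\ref{prop:sumrule} thus applies to $A_\mu\Psi$, and each light field contributes $a_r(P)D_{(r,s)}$ to the coefficient with $p=|\Pb|$. Lemma~\ref{lem:Pi} then gives \eqref{eq:phi}. The coefficients are in $\K$ by Proposition~\ref{prop:leading}.

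If $\mu$ is disjoint from a channel curve, we continue in $z$ until this curve is the neck. This does not change $\I$. The same argument applies in that channel, but the arcs of $A_\mu$ no longer cross the neck. Hence $a_r=0$ for all $r>0$, and $\I(A_\mu\Psi)=0$.
\end{proof}

For each $M\in\mathcal M$, we fix a diagram $\mu_M$ in $M$ and an operator $A_{\mu_M}$, and define $\phi_M=\phi(\mu_M)$. Any other diagram $\mu$ in $M$ is obtained by moving $z$ along a loop. We take $A_\mu$ to be the product of the transported arc operators. By (B2), the continuation of $A_{\mu_M}G_4^\pm$ along the loop is a phase times $A_\mu G_4^\pm$. Proposition~\ref{prop:conserved} then shows that
\begin{equation}\label{eq:orbit}
\phi(\mu)=\chi_\mu\,\phi_M\,,\qquad\mu\in M\,,
\end{equation}
where $\chi_\mu$ is a phase that does not depend on $\Psi$.

\paragraph{Proof of Theorem~\ref{thm:constants}.}
We apply \eqref{eq:phi} to the diagrams \eqref{eq:glued}. By Proposition~\ref{prop:leading},
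\begin{equation}\label{eq:triangular}
\kappa_{r,n}\sum_se^{-\ir(\vartheta_r+2\pi n)bP}\,g_{(r,s)}=\phi(\mu_{r,n})-\sum_{r'<r}\ \sum_{s'}\frac{a_{r'}(P')}{\Pi_{r'}(P')}\,g_{(r',s')}\,,\qquad0\le n<2r\,,
\end{equation}
where the sums run over light fields. For given $r$, the light values of $s$ have spacing $1/r$ and lie in an open interval of length $2$ with irrational ends. There are $2r$ of them, and the numbers $e^{-2\pi\ir bP}=e^{-\ir\pi(s+b^2r)}$ are distinct. The matrix on the left is therefore an invertible Vandermonde matrix, up to phases in its rows and columns. On the right, $\phi(\mu_{r,n})$ vanishes if $\mu_{r,n}$ is split, and is given by \eqref{eq:orbit} otherwise. By induction on $r$, each $g_{(r,s)}$ is a linear combination of the $\phi_M$, with coefficients in $\K$ that do not depend on $\Psi$.\qed

\subsection{The light fields determine the solution}

\begin{Proposition}\label{prop:descent}
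Let $\Psi\in\Sol$. If all the light structure constants of $G$ vanish in the channel $(12)$, then $\Psi=0$.
\end{Proposition}

\begin{proof}
Suppose that $\Psi\ne0$. In each disc, $\Psi$ has an expansion in powers and logarithms of $z$ and $\bar z$. It is asymptotic by Lemma~\ref{lem:PL}, so each coefficient $H(y,\bar y)$ is single-valued up to signs. We write the right exponents in the outer disc as $\bar h+p^2$ with $p\ge0$, and similarly in the inner disc. An exponent with $p<1$ is the leading exponent of a block, so $p\notin\{0,\delta\}$.

Take a monomial with $H\ne0$. Keeping its left part fixed, we lower its right exponent by an integer as far as possible, and then raise the power of $\log\bar z$ as far as possible, subject to $H\ne0$. Then $H$ solves the right hypergeometric equation with momenta $p,\Pb_3,\Pb_4$. The functions $H(y,\cdot)$ span a nonzero space $E$ of its solutions, which is invariant under monodromy.

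By \eqref{eq:reduced}, we have $\frac12+\eta(p\pm\Pb_3\pm\Pb_4)>0$. By \eqref{eq:Gauss}, the solution with exponent $+\eta p$ at the neck is then not an eigenvector of the monodromy at $z_4$, and it cannot span $E$. Hence $H$ contains the power $\bar y^{(1-\eta^2)/2-\eta p}$. In the neck, $\Psi$ thus contains a monomial whose right part is the leading monomial of $\bar\B_p^-$. By (F3), the expansion in the other disc contains a right exponent with parameter $|p-\delta|$.

The same argument applies in the inner disc. Alternating between the two discs, we reach after finitely many steps a coefficient $H\ne0$ in the outer disc with $0<p<\delta$. By assumption, $G$ does not contribute to it. So $E$ is spanned by the solution $\tilde\varphi$ of \eqref{eq:cc}. But $\tilde c_+\tilde c_-\ne0$, and the monodromy at the neck has distinct eigenvalues. Hence $E$ is not invariant, which is a contradiction.
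\end{proof}

\paragraph{Proof of Theorem~\ref{thm:main}.}
The numbers $\phi_M$ are linear in $\Psi$. If they all vanish, then the light structure constants vanish by Theorem~\ref{thm:constants}, and $\Psi=0$ by Proposition~\ref{prop:descent}.\qed

\section{Conclusion}\label{sec:conclusion}

We have shown that a solution of the bootstrap equations is determined by one number for each connected map. The diagrams that describe fusion on the lattice thus control the continuum equations, although no lattice model enters the proof. The double Gamma functions in \eqref{eq:DCCB} were not assumed. They arise as the inverse of a product of two DOZZ constants and of the leading coefficient of $A_\mu$.

Several problems remain. Equality in Theorem~\ref{thm:main} would require a construction of the five-point function for each map. We expect that the numbers $g^M_{(r,s)}$ agree, up to phases, with the lattice factors of \cite{RJS,Cai26}, but we have not proven this. The dense regime $b<1$ needs a further argument, because the shifts no longer bring all the fields into the range \eqref{eq:reduced}. Finally, the arc operators can be defined for more marked points, and it would be interesting to find the corresponding conserved quantity.

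\appendix

\section{Convergence estimates}\label{app:conv}

\subsection{Proof of Lemma~\ref{lem:local}}\label{app:local}

Write $X(x)=\sum_mx^mX_m$. We define differential operators in $z$ by $R_0=S_0=1/\Gamma(1+2\nu)$ and
\begin{equation}
n(n+2\nu)R_n=\sum_{m=0}^{n-1}X_mR_{n-1-m}\,,\qquad n(n+2\nu)S_n=\sum_{m=0}^{n-1}S_{n-1-m}X_m\,.
\end{equation}
Each of $R_n$ and $S_n$ is a sum over sequences $0<n_1<\dots<n_k=n$, of a product of $k$ operators $X_m$ divided by $\Gamma(1+2\nu)\prod_jn_j(n_j+2\nu)$. At most one factor $n_j+2\nu$ vanishes, and the Gamma function compensates for it. The scalar factor is therefore entire in $\nu$, and bounded by $C^k/k!^2$, locally uniformly.

Fix a compact subset of $U$, a compact neighbourhood of it in $U$, and $R'<R$. We apply Cauchy's estimate $k$ times, with equal steps between the two compact sets. This bounds the product of the $k$ operators by $(Ck)^kR'^{-n}$. The norms of $R_n$ and $S_n$ are then at most
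\begin{equation}
R'^{-n}\sum_k\binom nk\frac{(C'k)^k}{k!^2}\le R'^{-n}\sum_k\frac{(eC'n)^k}{k!^2}\le R'^{-n}\,e^{2\sqrt{eC'n}}\,.
\end{equation}
Hence $\sR_\nu=x^{1/2+\nu}\sum_nx^nR_n$ and $\mathsf S_\nu=x^{1/2+\nu}\sum_nx^nS_n$ converge for $|x|<R$. At a regular point, the same estimate applies to the Taylor coefficients of the Cauchy problem, and a path is covered by finitely many discs.

The series $\mathsf S_\nu$ solves \eqref{eq:normal} with $X$ acting on the right. So $\sE_\nu\varphi=(\partial_x\mathsf S_\nu)\varphi-\mathsf S_\nu\partial_x\varphi$ is independent of $x$ for any solution $\varphi$. Taking the term of order $x^0$, for generic $\nu$, gives the values of $\sE_\nu\sR_{\pm\nu}$.

For $2\nu\notin\Z$, consider the $2\times2$ matrix with columns $(\sR_{\pm\nu},x\partial_x\sR_{\pm\nu})$. After removing the factors $x^{1/2\pm\nu}$, it is a power series with operator coefficients, whose constant term is an invertible scalar matrix. It thus has a two-sided formal inverse. This inverse coincides with the convergent left inverse given by $\sE_{\mp\nu}$, which proves that every solution is of the stated form.\qed

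\subsection{Proof of Lemma~\ref{lem:transport}}\label{app:transport}

We may assume that $\rho<1$ and, by (F3), that the path starts in the outer disc. Write $F$ as a finite sum of terms $z^a(\log z)^mF_{a,m}(z)$, with the exponents $a$ distinct modulo $\Z$. In the outer disc, \eqref{eq:BPZ} involves only $z\partial_z$ and coefficients that are holomorphic at $z=0$. On the vector $(F_{a,m})_m$, the operator $z\partial_z$ acts as $z\partial_z+a$ plus a constant nilpotent matrix. The proof of Lemma~\ref{lem:local} applies to this system, on a disc $U$ that contains $z=0$. The solution therefore has the same form as $F$, with coefficients holomorphic for $|z|<\min(\rho,|y|)$, and so does its image under $\sE_m^{\epsilon'}$. The operators act order by order in $z$, and at each order they are holomorphic in the exponent. They thus commute with the residues, and the solution is given by the formal rules.

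Let $w=z/y$. In the neck, the formal rules give a finite sum of terms
\begin{equation}
y^a\,w^{a'}(\log y)^m(\log w)^{m'}\,g(y,w)\,,
\end{equation}
where the pairs $(a,a')$ are distinct modulo $\Z^2$ and the $g$ are formal power series. The coefficient of each power of $w$ converges for $|y|<1$, by (F2). The monodromies around $y=0$ and $w=0$ act compatibly on this expansion and on the actual solution. Polynomials in these two operators isolate each $g$, by descending induction on the powers of the logarithms. Hence $g$ is the Laurent series of a single-valued holomorphic function on $0<|y|,|w|<\rho$, and it converges there.

Expanding in $z$ at fixed $w$ now gives convergent Cauchy data for the inner disc. We repeat the argument at each of the finitely many crossings of the neck.\qed

\subsection{Proof of Lemma~\ref{lem:PL}}\label{app:PL}

Let $\mathsf T_i$ be the shift of $\xi_i$ by $2\pi\ir$. We have $\prod_j(\mathsf T_i-e^{-2\pi\ir a_{j,i}})^LF=0$. This is a recurrence of order $L^2$ whose roots have modulus one. Solving it one factor at a time, for each $i$, gives
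\begin{equation}
|F(\xi)|\le C(1+|\mathrm{Im}\,\xi|)^N\|F\|\qquad\text{for }\mathrm{Re}\,\xi_i=\xi_0\,,
\end{equation}
with $N=dL^2$ and $C$ independent of the roots. Now let $\xi$ be as in the lemma, and $m=\min_ja_j\cdot v$. The function
\begin{equation}
\zeta\mapsto e^{m\zeta}\,(1+|v|\zeta)^{-N}F\big(\xi+(\zeta-1)v\big)
\end{equation}
is holomorphic and bounded for $\mathrm{Re}\,\zeta\ge0$. On the imaginary axis, it is bounded by $C'\|F\|$. By the Phragm\'en--Lindel\"of principle, the same bound holds at $\zeta=1$.\qed

\section{Asymptotics of the Liouville five-point function}\label{app:GMC}

We prove Proposition~\ref{prop:GMC} using the radial decomposition of the chaos, as in \cite{KRV20,BW18}. For $v=e^{-\tau+\ir\theta}$, we have $\mathsf m(d^2v)=e^{\gamma(B_\tau-Q|\tau|)}\mathsf N(d\tau\,d\theta)$. Here $B$ is a two-sided Brownian motion with $B_0=0$. The measure $\mathsf N$ is independent of $B$ and has mean $d\tau\,d\theta$. It is the chaos of a stationary Gaussian field whose covariance decays exponentially in $\tau$, so it is mixing under translations. The masses of open sets have negative moments of all orders.

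\paragraph{The neck.}
Write $|v-z_k|=\max(|v|,|z_k|)\,d_k(v)$. Then
\begin{equation}
Z=\int e^{\gamma(B_\tau+H(\tau))}\prod_{k=0}^3d_k^{-\gamma\alpha_k}\;d\mathsf N\,,
\end{equation}
where $H$ is continuous and piecewise linear, with $H(0)=0$. With $m_0=\alpha_1+\alpha_2-Q$, its slopes on the four intervals separated by $0,t,T$ are $Q-\alpha_4$, $m_0-\eta$, $m_0$ and $\alpha_1-Q$. The condition \eqref{eq:reduced} gives $\eta<m_0<\gamma\lambda$. Let $u=t/T$ and $m=m_0-\eta u$. Then $H(T)=mT$, and $m$ stays in a compact subset of $(0,\gamma\lambda)$. Conditioning on $\xi=B_T+mT$, we find
\begin{equation}\label{eq:cond}
\mathbb E\big[Z^{-\lambda}\big]=\frac{e^{-m^2T/2}}{\sqrt{2\pi T}}\int_\R e^{m\xi-\xi^2/2T}\;\mathbb E\big[Z^{-\lambda}\,\big|\,\xi\big]\,d\xi\,.
\end{equation}
Keeping only $\tau\in[-2,-1]$ and $\tau\in[T+1,T+2]$ gives $Z\ge Z_0+e^{\gamma\xi}Z_1$. Here $Z_0,Z_1$ are independent of $\xi$, and their negative moments of each order are uniformly bounded. The integrand in \eqref{eq:cond} is thus at most $Ce^{m\xi}\min(1,e^{-\gamma\lambda\xi})$, and the integral is bounded.

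The prefactor in \eqref{eq:Phi} is $|z|^{-\alpha_1\alpha_2}|y|^{\eta(\alpha_1+\alpha_2)}$, times a bounded factor that tends to $1$ inside the neck. Using $\alpha_1\alpha_2-\frac12m_0^2=2h+2$ and $\eta Q=1+\eta^2$, we obtain \eqref{eq:neckPhi} with $k$ bounded.

\paragraph{The limit.}
Given $\xi$, the process $B_\tau+H(\tau)$ on $[0,T]$ is the sum of a Brownian bridge, of $\tau\xi/T$, and of the function $-\eta\min\big((1-u)\tau,\,u(T-\tau)\big)$. Let $T\to\infty$, with $u$ converging in $(0,1)$.

For any $\varepsilon>0$, the bridge stays below $\varepsilon\min(\tau,T-\tau)$ on $[L,T-L]$ with a probability that tends to one as $L\to\infty$, uniformly in $T$. On this interval the factors $d_k^{-\gamma\alpha_k}$ are bounded, because $\alpha_0<0$. Taking the mean over $\mathsf N$, we see that the contribution of $[L,T-L]$ to $Z$ tends to zero in probability. Near its two ends, the bridge converges to independent Brownian motions, and the restrictions of $\mathsf N$ become independent by mixing.

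Hence $Z$ converges in law to $Z_{\rm o}+e^{\gamma\xi}Z_{\rm i}$. The variables $Z_{\rm o}$ and $Z_{\rm i}$ are independent, and are the three-point masses with weights $(\alpha_4,\alpha_3,Q-\eta(1-u))$ and $(\alpha_1,\alpha_2,Q-\eta u)$. The lower bound on $Z$ gives uniform integrability, and dominated convergence in $\xi$. Finally,
\begin{equation}
\Gamma(\lambda)\int_\R e^{m\xi}\big(Z_{\rm o}+e^{\gamma\xi}Z_{\rm i}\big)^{-\lambda}d\xi=\frac1\gamma\,\Gamma\Big(\frac m\gamma\Big)Z_{\rm i}^{-m/\gamma}\;\Gamma\Big(\lambda-\frac m\gamma\Big)Z_{\rm o}^{-\lambda+m/\gamma}\,.
\end{equation}
The expectation of the right side is $\gamma^{-1}K(p_1,p_2,\delta u)\,K(p_3,p_4,\delta-\delta u)$.

\paragraph{The outer disc.}
For $t\le\xi_0$, we have $|v-y|\ge C^{-1}|y|$ on $\tau\in[T+1,T+2]$, and on the half of the annulus $\tau\in[-2,-1]$ that is opposite to $y$. Hence $Z\ge|y|^{\gamma\eta}\big(Z_0+e^{\gamma(B_T+m_0T)}Z_1\big)$, with $Z_0,Z_1$ as above. The estimate that follows \eqref{eq:cond} applies with $m=m_0$, and gives \eqref{eq:outerPhi}.\qed

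\begin{thebibliography}{99}\small

\bibitem{GL98} J.J.~Graham, G.I.~Lehrer, The representation theory of affine Temperley--Lieb algebras, Enseign.\ Math.\ 44 (1998) 173.

\bibitem{IMD22} Y.~Ikhlef, A.~Morin-Duchesne, Fusion in the periodic Temperley--Lieb algebra and connectivity operators of loop models, SciPost Phys.\ 12 (2022) 030.

\bibitem{IMD24} Y.~Ikhlef, A.~Morin-Duchesne, Fusion of irreducible modules in the periodic Temperley--Lieb algebra, arXiv:2312.14837.

\bibitem{IMD25} Y.~Ikhlef, A.~Morin-Duchesne, Fusion in the periodic Temperley--Lieb algebra: general definition of a bifunctor, arXiv:2509.11756.

\bibitem{EI15} B.~Estienne, Y.~Ikhlef, Correlation functions in loop models, arXiv:1505.00585.

\bibitem{MR18} S.~Migliaccio, S.~Ribault, The analytic bootstrap equations of non-diagonal two-dimensional CFT, arXiv:1711.08916.

\bibitem{GJNRS} L.~Grans-Samuelsson, J.L.~Jacobsen, R.~Nivesvivat, S.~Ribault, H.~Saleur, From combinatorial maps to correlation functions in loop models, SciPost Phys.\ 15 (2023) 147.

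\bibitem{NRJ} R.~Nivesvivat, S.~Ribault, J.L.~Jacobsen, Critical loop models are exactly solvable, SciPost Phys.\ 17 (2024) 029.

\bibitem{JNRR} J.L.~Jacobsen, R.~Nivesvivat, S.~Ribault, P.~Roux, Three-point functions in critical loop models, SciPost Phys.\ 20 (2026) 125.

\bibitem{Ang26} M.~Ang, G.~Cai, J.L.~Jacobsen, R.~Nivesvivat, P.~Roux, X.~Sun, B.~Wu, Exact solution of three-point functions in critical loop models, arXiv:2604.05503.

\bibitem{RJS} P.~Roux, J.L.~Jacobsen, H.~Saleur, Extended O$(n)$ symmetry and correlation functions of loop models, arXiv:2612.06112.

\bibitem{Cai26} G.~Cai, J.L.~Jacobsen, S.~Jin, P.~Roux, H.~Saleur, X.~Sun, B.~Wu, Z.~Zhuang, Full conformal field theory of two-dimensional critical loop models, arXiv:2612.13145.

\bibitem{CLE} Conformal bootstrap for Conformal Loop Ensembles, arXiv:2612.41188.

\bibitem{V88} E.~Verlinde, Fusion rules and modular transformations in 2D conformal field theory, Nucl.\ Phys.\ B300 (1988) 360.

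\bibitem{AGGTV} L.F.~Alday, D.~Gaiotto, S.~Gukov, Y.~Tachikawa, H.~Verlinde, Loop and surface operators in $N=2$ gauge theory and Liouville modular geometry, JHEP 01 (2010) 113.

\bibitem{DGOT} N.~Drukker, J.~Gomis, T.~Okuda, J.~Teschner, Gauge theory loop operators and Liouville theory, JHEP 02 (2010) 057.

\bibitem{G14} D.~Gaiotto, Open Verlinde line operators, arXiv:1404.0332.

\bibitem{SKK} M.~Sato, M.~Kashiwara, T.~Kawai, Linear differential equations of infinite order and theta functions, Adv.\ Math.\ 47 (1983) 300.

\bibitem{CM12} L.~Charles, J.~March\'e, Multicurves and regular functions on the representation variety of a surface in SU(2), Comment.\ Math.\ Helv.\ 87 (2012) 409.

\bibitem{Z05} Al.B.~Zamolodchikov, Three-point function in the minimal Liouville gravity, Theor.\ Math.\ Phys.\ 142 (2005) 183.

\bibitem{CJSW} G.~Cai, S.~Jin, X.~Sun, B.~Wu, Correlation functions of 2D critical models via a KPZ relation for conformal blocks, arXiv:2611.32485.

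\bibitem{BGM} J.~Bouttier, E.~Guitter, G.~Miermont, On quasi-polynomials counting planar tight maps, arXiv:2203.14796.

\bibitem{BPZ} A.A.~Belavin, A.M.~Polyakov, A.B.~Zamolodchikov, Infinite conformal symmetry in two-dimensional quantum field theory, Nucl.\ Phys.\ B241 (1984) 333.

\bibitem{ILT} N.~Iorgov, O.~Lisovyy, J.~Teschner, Isomonodromic tau-functions from Liouville conformal blocks, Commun.\ Math.\ Phys.\ 336 (2015) 671.

\bibitem{R26} S.~Ribault, Conformal correlator systems, arXiv:2609.31237.

\bibitem{NR21} R.~Nivesvivat, S.~Ribault, Logarithmic CFT at generic central charge: from Liouville theory to the $Q$-state Potts model, arXiv:2007.04190.

\bibitem{FST} S.~Fomin, M.~Shapiro, D.~Thurston, Cluster algebras and triangulated surfaces I, Acta Math.\ 201 (2008) 83.

\bibitem{FM} B.~Farb, D.~Margalit, \emph{A primer on mapping class groups}, Princeton University Press (2012).

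\bibitem{DKRV} F.~David, A.~Kupiainen, R.~Rhodes, V.~Vargas, Liouville quantum gravity on the Riemann sphere, Commun.\ Math.\ Phys.\ 342 (2016) 869.

\bibitem{KRV19} A.~Kupiainen, R.~Rhodes, V.~Vargas, Local conformal structure of Liouville quantum gravity, Commun.\ Math.\ Phys.\ 371 (2019) 1005.

\bibitem{KRV20} A.~Kupiainen, R.~Rhodes, V.~Vargas, Integrability of Liouville theory: proof of the DOZZ formula, Ann.\ of Math.\ 191 (2020) 81.

\bibitem{BW18} G.~Baverez, M.D.~Wong, Fusion asymptotics for Liouville correlation functions, arXiv:1807.10207.

\end{thebibliography}

\end{document}
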